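\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\W}{\ensuremath{\mathrm{W}[1]}}
\newcommand{\zs}{0^*}

\title{Parameterized Dichotomies for Control and Bribery\\ under All Pure Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemaspaandra and Schnoor proved that constructive control by deleting voters (CCDV) and bribery are in P for five families of pure scoring rules and NP-complete for all others. We refine this dichotomy. With the number of deleted or bribed voters as the parameter, we determine for every pure scoring rule whether each problem is fixed-parameter tractable.

CCDV is tractable exactly when the rule obeys a growth bound and its nonzero coefficients, measured from the most frequent one, either all have the same sign or include one that is alone in its sign and divides the others. Bribery is tractable for a strictly smaller, explicit list of rules, which contains $(10,5,2,0,\dots,0)$ but not $(14,7,2,0,\dots,0)$. All other cases are \W-hard, except for rules whose growth oscillates across the bound. For those we assume that \textsc{Clique} is hard at almost all input lengths. Under that assumption some of them are neither tractable nor \W-hard.
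\end{abstract}

\section*{Introduction}

A scoring rule gives $\alpha_i$ points to the candidate whom a voter ranks $i$th, and elects the candidates with the most points. The rule is pure~\cite{BD} if its vector for $m+1$ candidates arises from its vector for $m$ candidates by inserting one coefficient. Two standard attacks try to make a given candidate win by deleting at most $k$ voters~\cite{BTT} or by bribing at most $k$ voters~\cite{FHH}. Building on a dichotomy for adding voters~\cite{HHS}, Hemaspaandra and Schnoor~\cite{HS} classified both attacks for all pure rules. Both are in P for the same five families and NP-complete otherwise.

NP-completeness leaves open how hard it is to attack a large election by changing a few votes. Fixed-parameter tractability is named as a further direction in~\cite{HS}, and Zhou, Wang, and Guo~\cite{ZWG} ask for a parameterized dichotomy for control under scoring rules. The results we know of for the parameter $k$ concern particular rules. Wang et al.~\cite{Wang} study $t$-approval. For Borda, adding voters~\cite{LZ} and deleting voters~\cite{ZWG} are W[2]-hard, which for that rule is stronger than our \W-hardness. For Borda with top-truncated votes, both are fixed-parameter tractable in $k$ and the length of the votes~\cite{ZWG}.

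In this paper we classify CCDV and bribery, parameterized by $k$, for the whole class of rules treated in~\cite{HS}. Each NP-complete case of that paper receives either a fixed-parameter algorithm or a parameterized lower bound. Three features appear that the classical dichotomy does not see. Divisibility matters: $(2,0,\dots,0,-1)$ is tractable and $(3,0,\dots,0,-2)$ is not. The two problems separate: for $(4,3,2,1,0,\dots,0)$, CCDV is tractable and bribery is not. Growth matters: $t(m)$-approval is tractable exactly when $t(m)=o(\log m)$.

Section~\ref{s:pre} gives the definitions and Section~\ref{s:main} states the classification. Sections~\ref{s:ccdv} and~\ref{s:bribery} contain the algorithms and reductions for CCDV and for bribery, and Section~\ref{s:open} lists open questions. The appendix assembles the cases and proves the auxiliary lemmas.

\section{Preliminaries}\label{s:pre}

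A \emph{generator} $f$ maps $m$, in time polynomial in $m$, to a rational vector $f(m)=(\alpha_1,\dots,\alpha_m)$ with $\alpha_1\ge\dots\ge\alpha_m$. As in~\cite{HS}, all generators are pure. An instance of $f$-CCDV or $f$-bribery consists of a list of linear orders on $m$ candidates, a candidate $p$, and a budget $k$. It asks whether deleting, respectively replacing, at most $k$ votes can give $p$ a highest score, ties allowed.

A problem is \emph{FPT} if one algorithm solves it in time $g(k)N^{O(1)}$ on inputs of size $N$. We do not require $g$ to be computable. In our algorithms it is computable whenever the little-$o$ bounds below are effective. Logarithms are binary.

\begin{definition}
The \emph{width} $w=w(m)$ is $m$ minus the largest multiplicity of a coefficient in $f(m)$. The generator is \emph{narrow} if $w(m)=o(\log m)$.
\end{definition}

By purity, the most frequent coefficient of a narrow generator is the same for all large $m$. We always subtract it. Then $f(m)$ has $w$ nonzero coefficients, and their multiset only grows with $m$. Multiplying by a positive constant does not change the rule. We write $\zs$ for the block of zeros and $c^r$ for $r$ copies of $c$ inside a vector.

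\begin{definition}
A \emph{ladder} of order $h$ and length $L\ge2$ is an $h\times L$ array of positions whose coefficients have two properties. Each row is strictly monotone. Replacing one entry of a column by a smaller entry of the same row always gives a sum below the least column sum.

Let $\kappa_h(m)$ be the maximum of $\sum_a\log (L_a!)$ over all families of ladders of order at most $h$, with lengths $L_a$, in which different ladders use disjoint sets of positions. The generator is \emph{thin} if $\kappa_h(m)=o(\log m)$ for every fixed $h$.
\end{definition}

Every ladder has an increasing and a decreasing row, and any two or more of its columns form a ladder. Two positions with coefficients $a\ne b$ give a ladder with rows $(a,b)$ and $(b,a)$, and there are at least $w/2$ disjoint such pairs. A ladder of length $L$ uses at least $L-1$ positions outside the most frequent value. So if $f(m)$ has $D$ distinct coefficients, then for $h\ge2$
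\[
 w/2\le\kappa_h(m)\le w\log D\le w\log(w+1).
\]
Thus thin generators are narrow. Conversely, $f$ is thin if it is narrow and uses finitely many values, or if $w(m)=o(\log m/\log\log m)$.

Our reductions start from \textsc{Clique}, with clique size $\omega$. A growth bound can fail on a very sparse set of lengths, and for that case we use the following form of $\mathrm{FPT}\ne\W$.
\begin{quote}
(H) There are no algorithm, function $g$, and constant $c$ such that, for infinitely many $n$, the algorithm solves all $n$-vertex instances of \textsc{Clique} in time $g(\omega)n^c$.
\end{quote}
This follows from an almost-everywhere form of the Exponential Time Hypothesis~\cite{IPZ}. If (H) fails, the usual splitting into $\omega$ parts decides $3$-colorability of $N$-vertex graphs in time $O(2^{\delta N})$ for infinitely many $N$, for every $\delta>0$.

\section{The Parameterized CCDV and Bribery Dichotomy}\label{s:main}

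The theorem that we refine is the following.

\begin{theorem}[\cite{HS}]\label{t:hs}
$f$-CCDV and $f$-bribery are in $\mathrm P$ if, for all large $m$, $f$ is equivalent to $1$-approval, $2$-approval, $3$-veto, $(1,\zs,-1)$, or $(\zs,-b,-a)$ with $a\ge b\ge0$. Otherwise both are $\mathrm{NP}$-complete.
\end{theorem}

A narrow generator is on the \emph{control list} if, after scaling, for all large $m$:
\begin{itemize}
\item[(C1)] all nonzero coefficients have the same sign, or
\item[(C2)] $f(m)$ is $(a_1,\dots,a_s,\zs,-1)$ or $(1,\zs,-b_1,\dots,-b_t)$, with positive integers $a_i$ and $b_i$.
\end{itemize}
It is on the \emph{bribery list} if, after scaling, $f(m)$ has one of the following forms for all large $m$. Here $a,b\ge0$ and $c,j\ge1$ are fixed integers, and $r\ge0$ may depend on $m$.
\begin{itemize}
\item[(B1)] $(a,c^r,\zs)$, \ $(\zs,-b,-a)$.
\item[(B2)] $(jc,c^r,1,\zs)$, \ $(jc,c^r,\zs,-1)$, \ $(1,\zs,(-c)^r)$, \ $(\zs,-1,(-c)^r)$.
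\item[(B3)] $(2j,2^r,1,1,\zs)$, \ $(2j+1,2^r,1,\zs)$, \ $(\zs,-1,-1,(-2)^r)$.
\item[(B4)] $(3j,3,2,\zs)$, \ $(6j,3,3,2,\zs)$, \ $(10j,5,2,\zs)$, \ $(\zs,-2,-3,-3)$.
\item[(B5)] $(1,\zs,-1,-2)$.
\end{itemize}

\begin{theorem}\label{t:main}
Let $f$ be a generator, and let the budget be the parameter.
\begin{enumerate}
\item If $f$ is thin and on the control list, then $f$-CCDV is FPT. If $f$ is narrow and not on that list, or if $\kappa_h(m)=\Omega(\log m)$ for some $h$, then $f$-CCDV is \W-hard.
\item If $f$ is narrow and on the bribery list, then $f$-bribery is FPT. If $f$ is narrow and not on that list, or if $w(m)=\Omega(\log m)$, then $f$-bribery is \W-hard.
\item Under (H), the two sufficient conditions for FPT are also necessary.
\end{enumerate}
\end{theorem}

Here $\Omega$ refers to all large $m$. Parts 1 and 2 are unconditional. Together with Theorem~\ref{t:hs}, they place each problem for each rule of bounded width in one of three classes: P, NP-complete but FPT, and \W-hard. Some examples follow.
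\begin{center}
\begin{tabular}{lll}
rules & CCDV & bribery\\\hline
$(3,2,1,\zs)$, $(10,5,2,\zs)$, $(1,\zs,-1,-2)$ & FPT & FPT\\
$(4,3,2,1,\zs)$, $(14,7,2,\zs)$, $(1,\zs,-1,-3)$ & FPT & \W-hard\\
$(3,\zs,-2)$, $(1,1,\zs,-1,-1)$, $(1,\frac12,\dots,\frac1m)$ & \W-hard & \W-hard
\end{tabular}
\end{center}
The rule $(t,t-1,\dots,1,\zs)$ with $t=t(m)$ has a ladder of order $2$ and length $t+1$. Under (H), its CCDV problem is therefore FPT exactly when $t\log t=o(\log m)$. Proposition~\ref{p:inter} shows that, under (H), part~3 cannot be strengthened to \W-hardness.

\section{Control by Deleting Voters}\label{s:ccdv}

\subsection{An algorithm for both problems}

Call a deleted or bribed vote \emph{removed}. In bribery we may assume that exactly $k$ votes are removed and that all new votes rank $p$ first. Let $T$ be the final score of $p$. The \emph{threshold} of a candidate $x\ne p$ is $\theta(x)=\mathit{score}(x)-T$. Each nonzero coefficient that $x$ receives in a removed vote is a \emph{token} of $x$, and each one that $x$ receives in a new vote is a \emph{coin} of $x$. The \emph{room} of $x$ is the sum of its tokens minus $\theta(x)$. Then $p$ wins exactly if
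\begin{equation}\label{e:win}
 \text{the coins of each $x\ne p$ sum to at most its room.}
\end{equation}
CCDV has no coins. Bribery has $k$ coins for each nonzero $\alpha_i$ with $i\ge2$. Every distribution with at most $k$ coins per candidate comes from $k$ votes: fill up with zeros and apply K\H{o}nig's edge-coloring theorem (compare~\cite{DKNW,HS}).

A \emph{selection instance} consists of thresholds, lists $V_1,\dots,V_{k'}$ of voters with $k'\le k$, and either no coins or the coins of a bribery with budget $k$. A \emph{solution} removes distinct voters $v_i\in V_i$ and distributes the coins, at most $k$ per candidate, so that \eqref{e:win} holds. Guessing $k'$ and the points of $p$ in each removed vote reduces either problem to at most $(k+1)(w+1)^k$ selection instances, which we call \emph{standard}.

Give a token $a$ the \emph{weight} $a$ and a coin $a$ the weight $-a$. Both have \emph{size} $|a|$. The \emph{balance} $\beta(G)$ of a set of tokens and coins is its total weight. Call $x$ \emph{needy} if $\theta(x)>0$, and \emph{free} otherwise. A \emph{grouping} of a solution partitions the tokens and coins of each free $x$ into nonempty groups such that
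\begin{equation}\label{e:safe}
 \sum_G\min\{0,\beta(G)\}\ge\theta(x).
\end{equation}
So $x$ is content with any subcollection of its groups. Putting everything into one group satisfies \eqref{e:safe}, and uniting groups preserves it.

A \emph{link} is a group with at least two tokens. The \emph{link graph} joins each removed vote to the links containing its tokens. A solution is \emph{tame} if some grouping has a link graph with at most $4k$ edges and treewidth at most $8$.

\begin{lemma}\label{l:alg}
Suppose that $0$ is the most frequent coefficient and $k\ge2$. There is an algorithm that rejects every selection instance without a solution and accepts every one with a tame solution. For a computable $g$, it takes time $2^{g(k)(1+w)}N^{O(1)}$ if $f$ uses finitely many values, and time $2^{g(k)(1+\kappa_k(m))}N^{O(1)}$ if there are no coins.
\end{lemma}

\begin{proof}
We use color coding~\cite{AYZ}. A \emph{label} of a voter is an index in $[k']$. A label of a candidate is a list of formal groups. Each has a set of indices, a lower bound $y_i$ for each of these indices, and some coins. The index sets are disjoint, and there are at most $k$ coins in all. Balances are computed with the lower bounds as tokens. The label of a free candidate is \emph{valid} if \eqref{e:safe} holds. The label of a needy $x$ is valid if it has one group, of balance at least $\theta(x)$; here we put $y_i=0$ for absent indices.

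\emph{Short labels.} Fix a tame solution and its grouping. We label the removed voters and the at most $2kw$ candidates that have tokens or coins, using their actual groups. If $f$ uses finitely many values, we take the tokens as lower bounds. The labels then have total length $\Lambda\le g(k)(1+w)$.

Now suppose that there are no coins. Repeatedly find a longest ladder of order at most $k$ among the unused positions, and give its positions its length as their \emph{rank}. A search takes time $2^{O(k(w+1))}N^{O(1)}$, since a row is determined by its set of values and its direction. Positions left at the end get rank $1$. As $L\log L\le2\log L!$, the logarithms of all ranks sum to at most $2k\kappa_k(m)$. Let $A_\ell$ be the set of values at positions of rank at most $\ell$. These positions carry no ladder of order at most $k$ and length above $\ell$.

For $h\le k$ and any $\tau$, consider the coordinatewise minimal tuples among those in $A_\ell^h$ with sum at least $\tau$. There are at most $\ell^{3^h}$ of them. Indeed, by the Erd\H{o}s--Szekeres theorem, a sequence of more than $n^3$ numbers has a constant or strictly monotone subsequence of more than $n$. If there were more tuples, $h$ applications would give $\ell+1$ of them in which each coordinate is constant or strictly monotone. Their nonconstant coordinates would form a ladder.

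So any tuple of tokens with sum at least $\tau$ dominates a tuple with sum at least $\tau$ that can be named, given $\tau$, by $O(3^k(1+\log\ell))$ bits. Here $\ell$ is the largest rank of the tokens' positions, and decoding is by enumeration. Apply this with $\tau=\theta(x)$ to the tokens of each needy $x$. For each free $x$, apply it with $\tau=0$ to each group of nonnegative balance, and with $\tau=\theta(x)$ to the union of the other groups. The resulting labels are valid. Each position carries at most $k$ tokens, so the total length is $\Lambda\le g(k)(1+\kappa_k(m))$.

\emph{Search.} For all $n$ and $\Lambda$ one can construct, in time $2^{O(\Lambda)}n^{O(1)}$, a family of $n$-bit strings that shows every pattern on every set of $\Lambda$ coordinates~\cite{NSS}. Give each voter and candidate $\Lambda$ coordinates, and read its label as a self-delimiting prefix. Some string of the family then shows all the labels above. For each string, replace invalid labels of free candidates by empty ones, and discard the string if a needy candidate has an invalid label.

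Next guess the link graph, a nonzero position for each edge (distinct at each vote node), a multiset of coins for each node, and one further multiset. Together with the coins of the needy labels, these must make up all coins. There are $(k(w+1))^{O(k)}$ guesses. Check by dynamic programming that the further multiset is the union of the coins of some formal groups without indices at free candidates.

Finally, seek a voter for each vote node and a free candidate for each link node, subject to these conditions.
\begin{itemize}
\item The candidate of a link has a formal group with the link's indices and coins.
\item For each edge, the voter ranks the link's candidate at the guessed position.
\item Voter $i$ lies in $V_i$, has label $i$, and gives each needy candidate at least its $y_i$.
\item Each free candidate at a nonzero position of voter $i$ has a formal group containing $i$ and receives at least its $y_i$. That group has a second index exactly if the position belongs to an edge. The coins of those groups that have no second index make up the multiset of node $i$.
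\end{itemize}
This is a binary constraint satisfaction problem of treewidth at most $8$, so it can be solved in polynomial time~\cite{Freuder}. A tame solution passes for some string and guess. Conversely, a satisfying assignment gives each free candidate a subcollection of its formal groups, each of them complete and with tokens at least the lower bounds. It uses all coins, so validity of the labels gives \eqref{e:win}.
\end{proof}

\subsection{CCDV fixed-parameter cases}

Splitting a group into two groups whose balances are both nonnegative or both nonpositive preserves \eqref{e:safe}. A group with no such split is \emph{irreducible}. Every solution has a grouping into irreducible groups.

\begin{lemma}\label{l:irr}
\begin{enumerate}
\item An irreducible group has no proper nonempty subset of balance $0$.
\item In an irreducible group, let $P$ be a nonempty set of elements with weights of one sign and total size $A$. Suppose that the elements of the opposite sign have total size at most $A$, or have a subset of total size exactly $A$. Then $P$ contains all elements of its sign.
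\item Suppose that at most one token of each vote is called special, and that each link has at most one other token. Then the link graph has at most $2k$ edges and treewidth at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, otherwise split off $P$ together with all opposite elements, or with the subset. For the third, direct special edges away from votes and the other edges away from links. All outdegrees are at most $1$, so each component has at most one cycle. There are at most $k$ links, since each contains a special token.
\end{proof}

The hypothesis of part 2 holds whenever all opposite sizes are $1$ or $c$, for an integer $c$ dividing $A$. To see this, take elements of size $c$ first.

\begin{theorem}\label{t:cfpt}
If $f$ is thin and on the control list, then $f$-CCDV is FPT.
\end{theorem}

\begin{proof}
Take irreducible groups. In case (C1) there are no links. In case (C2), call the token of the exceptional sign special. By Lemma~\ref{l:irr}, each link has at most one other token. So every solution is tame. Apply Lemma~\ref{l:alg} to the standard instances. Thinness gives $2^{g(k)\kappa_k(m)}\le g'(k)m$ for some $g'$.
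\end{proof}

\subsection{CCDV hardness: narrow generators}

Call a tuple $(q_1,\dots,q_d)$ of positive integers \emph{branching} if $\sum_j(1-1/q_j)>1$. This means that three entries exceed $1$, or that two do and one of them exceeds $2$. In a $d$-partite hypergraph, each edge has one vertex in each part, and edges may repeat. The next two lemmas are proved in Appendix~\ref{a:aux}. The first is a relative of known hardness results for regular subgraphs~\cite{MS} and sparse linear equations~\cite{AKKT}. The second adapts the chains of forced deletions in~\cite{HS}.

\begin{lemma}\label{l:mod}
Fix a branching tuple. From a \textsc{Clique} instance one can compute, in FPT time, a $d$-partite hypergraph $H$ and a number $K$ such that the following are equivalent:
\begin{enumerate}
\item the instance is positive;
\item some $K$ edges give each vertex of each part $j$ degree $0$ or $q_j$;
\item some $K$ edges give each vertex of each part $j$ a degree divisible by $q_j$.
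\end{enumerate}
The number $K$ depends only on $\omega$ and can be made a multiple of any given constant.
\end{lemma}

We always choose $K$ so that the divisibility requirements of a construction hold. We may also add \emph{useless} edges, which have a new vertex of degree one in a part with $q_j>1$.

\begin{lemma}\label{l:trap}
Let $f$ be narrow, and fix a finite set $A$ of its coefficients that contains both signs. We are given a budget $k$, a set $X$ of candidates, and partial votes that place members of $X$ at positions with values in $A$. Each $x\in X$ has a threshold $\theta(x)$ that is an integer combination of $A$, written in unary.

In FPT time one can complete the partial votes with new candidates and add setup votes so that the following holds. Put $T=\alpha_1$ for CCDV and $T=(k+1)\alpha_1$ for bribery.
\begin{enumerate}
\item The candidate $p$ has score $\alpha_1$, gets $0$ in the given votes, and can reach at most $T$. Each $x\in X$ has score $T+\theta(x)$.
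\item If only given votes are removed, nobody outside $X$ exceeds $T$, and all positive coins fit outside $X$.
\item In every successful attack, the number of removed setup votes that give a positive token to $X$ is at most the number of negative coins outside $X$. Each such vote gives a token to only one member of $X$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{t:chard}
If $f$ is narrow and not on the control list, then $f$-CCDV is \W-hard. If $f$ also uses finitely many values, then $f$-bribery is \W-hard.
\end{theorem}

\begin{proof}
Since (C1) and (C2) fail, we can choose coefficients $a>0>-b$ and scale $a,b$ to coprime integers so that two things hold. First, $b\ge2$ or there is a second negative position, of value $-b'$. Second, $a\ge2$ or there is a second positive position, of value $a'$. Write $x\to y$ for the partial vote with $x$ at $a$ and $y$ at $-b$. A star marks a position left unfilled.

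Each edge $uv$ of a bipartite graph $H$ gives a vote $u\to v$. We add one source candidate $s$ and a gadget for each vertex.
\begin{itemize}
\item Let $u$ be a left vertex. If $b\ge2$, use $s\to u'$ and $u'\to u$. Otherwise take a complete binary tree of depth $R$ with root $s$ and all other nodes new. Each inner node gives a vote with that node at $a$ and its children at $-b,-b'$. Each leaf $\ell$ gives $\ell\to u$.
\item Let $v$ be a right vertex. If $a\ge2$, use $v\to v'$ and $v'\to*$. Otherwise take such a tree with root $*$. Each leaf gives $v\to\ell$, and each inner node gives a vote with its children at $a,a'$ and itself at $-b$.
\end{itemize}

Suppose that a vertex lies in $d$ removed edge votes, and require that its tokens, and those of each new candidate of its gadget, sum to zero. These equations make $d$ and all multiplicities of gadget votes fixed positive multiples of the multiplicity of the root vote. Their nonnegative integer solutions are therefore the multiples of one least solution. Let $q_1$ and $q_2$ be its value of $d$ on the left and on the right. Then $q_1=b^2\ge4$ or $q_1\ge2^Rb/a$, and symmetrically for $q_2$. Choose the constant $R$ so that $q_1,q_2\ge3$. Take $H$ and $K$ from Lemma~\ref{l:mod}, and include each gadget vote as often as in the least solution.

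Votes and candidates fall into layers, starting from $s$. A vote of layer $i$ gives a total $A_i>0$ to candidate layer $i$. Unless it is in the last layer, it gives a total $-B_i<0$ to candidate layer $i+1$. Define $n_i^*$ by $A_{i+1}n^*_{i+1}=B_in^*_i$ and by $n_i^*=K$ for the edge layer. Put $k=\sum_in_i^*$ and $\theta(s)=an_0^*$. All other thresholds are $0$.

A set of $K$ edges with degrees $0$ or $q_j$ extends through the gadgets to a solution. Conversely, let a solution remove $n_i$ votes of layer $i$. Then $n_0\ge n_0^*$, and summing \eqref{e:win} over a layer gives $A_{i+1}n_{i+1}\ge B_in_i$. Hence $n_i\ge n_i^*$ for all $i$, and the budget forces equality everywhere. So every candidate has room $0$, and the $K$ removed edges have degrees divisible by $q_1$ and $q_2$. Lemma~\ref{l:trap} now gives the claim for CCDV, since no removed setup vote can help $X$.

For bribery, scale $f$ to coprime integers and let $t$ be the number of its negative positions. Add to $X$ another $kt$ candidates of threshold $1$. By Lemma~\ref{l:trap}, each uses up a negative coin, directly or through a setup vote. So no other member of $X$ gets a negative coin or a positive setup token, and the same analysis applies.
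\end{proof}

\subsection{Hardness above the growth bound}

The \emph{position matrix} of a list of votes counts how often each candidate (row) has each position (column). Let $e_j$ be the $j$th unit row. The next lemma, proved in Appendix~\ref{a:aux}, refines the technique for realizing scores in~\cite{HHS}.

\begin{lemma}\label{l:setup}
Split the positions into upper and lower ones, at least three of each. Let $B,p$ be candidates. Let $\Delta$ be an integer matrix, written in unary, with all row and column sums equal, whose upper entries in row $B$ sum to at most those in row $p$. In polynomial time one can construct votes whose position matrix is $\Delta$ plus a constant matrix, and none of which has $B$ upper and $p$ lower.
\end{lemma}

If $w\ge3$ and $m\ge6$, we can make all positions worth $\alpha_1$ upper and all positions worth $\alpha_m$ lower. We always do so.

\begin{theorem}\label{t:wide}
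Fix $f$, $h\ge2$, and $\varepsilon>0$. There is $\delta>0$ with the following property. Given $m$ with $\kappa_h(m)\ge\varepsilon\log m$ and a \textsc{Clique} instance with $n=\lfloor m^\delta\rfloor$ vertices, one can construct in time $m^{O(1)}$ an equivalent $f$-CCDV instance with budget $O(\omega^2)$, provided that $m$ exceeds a computable function of $\omega$. The same holds for $f$-bribery if $w(m)\ge\varepsilon\log m$.
\end{theorem}

\begin{proof}
\emph{Systems of ladders.} Put $R=7h!+3$. We find $R$ families of ladders, called \emph{systems}, with all ladders on disjoint sets of positions. The $a$th ladders of all systems have the same length $L_a$, order $h_a$, and row directions, and $\prod_aL_a!\ge n$.

Let $L_0=(2h^2R)^2$. In the bribery case, or if $w\log L_0!\ge\frac\varepsilon2\log m$, distribute $\Omega(\log m)$ pairs of unequal positions evenly among the systems. Otherwise at most $2w=O(\log m)$ positions matter, and dynamic programming over their subsets finds a family attaining $\kappa_h(m)$. Its ladders of length $L\ge L_0$ contribute at least $\frac\varepsilon2\log m$. A position occurs in at most $h$ columns of a ladder, so such a ladder has $L/h^2$ columns with disjoint sets of positions. These give $R$ ladders of length $L'=\lfloor L/(h^2R)\rfloor$, and $\log L'!=\Omega(\log L!)$. In both cases a suitable $\delta$ exists.

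Delete columns and ladders while the product stays at least $n$. Then $\sum_aL_a=O(\log n)$. Discard two systems, including those that use position $1$ or $m$. Set another one aside; it contains at least $\sum_aL_a/3$ disjoint pairs of unequal positions, a number that tends to infinity with $n$. Divide the rest into seven \emph{slots} of $h!$ systems.

\emph{Equality tests.} We may assume that the graph has an edge. For each pair $\{i,j\}\subseteq[\omega]$, form a \emph{class} whose members are the assignments of adjacent vertices to $i$ and $j$. For each $i$, list the classes containing $i$, and require consecutive ones to name the same vertex for $i$. A class takes part in at most four requirements. So we can assign slots to requirements greedily, with different slots for requirements that share a class. For each requirement add $h-2$ classes whose members are the vertices. The requirement now has $h$ \emph{parties}, with the original two first. Let the budget $k$ be the number of classes.

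Encode each vertex $z$ injectively by permutations $\varphi_a^z$ of $[L_a]$. Consider a requirement, an index $a$, and a bijection between the first $h_a$ parties and the rows. Different bijections use the $a$th ladders of different systems in the slot. Introduce test candidates $t_1,\dots,t_{L_a}$. A party naming $z$ places $t_\ell$ in its row, at column $\varphi_a^z(\ell)$.

If all parties name the same vertex, each test candidate receives a column sum from them. If the first two differ, then for some $a$ and $\ell$ the columns chosen by the $h_a$ parties are not all equal. Take a bijection that gives the increasing rows to the parties with the smallest columns, and a column $\ell^*$ that weakly separates them from the other parties. Each entry received by $t_\ell$ is then at most the entry of its row in column $\ell^*$, and one is smaller. So $t_\ell$ receives less than the least column sum.

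\emph{Votes.} Each member of each class gives a \emph{real} vote. It ranks a candidate $B$ first and $p$ last, and places test candidates as described. Each class also has two marker candidates, who always occupy one of the pairs set aside. The first marker has the better position exactly in the votes of that class. All remaining candidates have positions that depend only on the class. There are at least $2k$ real votes.

Let $\Delta_0$ be the position matrix of $k$ reference votes built in the same way, one per class, in which every party names one fixed vertex. Below we define a matrix $\Delta$ and apply Lemma~\ref{l:setup} to $\Delta$ minus the position matrix of all real votes. Scores are then given by $\Delta$, up to a common constant that we ignore.

\emph{CCDV.} In the row of each test candidate of $\Delta_0$, replace its ladder column by a column of least sum. Add $h(e_1-e_m)$ to every row. Redefine the row of one otherwise unused candidate so that all column sums are $k$. This is $\Delta$.

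Now $B$ leads $p$ by $k(\alpha_1-\alpha_m)$, so a successful attack deletes exactly $k$ votes, all real. The markers force one vote from each class, and the tests force a clique. Conversely, delete the votes describing a clique. Then $p$ has score $h(\alpha_1-\alpha_m)$, and all candidates except the redefined one have scores between $0$ and that value. The scores sum to $0$, so $p$ wins.

\emph{Bribery.} Here the test candidates come in pairs. Let the vote $u$ have, from the bottom up, $B$, the marker pairs, the test pairs, the remaining candidates, and $p$. In each pair the first candidate is lower. Let $\Delta$ be $\Delta_0$ minus $k$ times the position matrix of $u$. Replacing the votes describing a clique by copies of $u$ gives everyone score $0$.

Conversely, $B$ leads $p$ by $2k(\alpha_1-\alpha_m)$. So a successful bribery removes $k$ real votes, and $p$ ends with $0$. If a class is missed, its first marker loses fewer points than in the reference votes. If no class is missed but the votes do not describe a clique, the same holds for the first candidate of some test pair. Let $S$ consist of this candidate and everyone below it in $u$. The candidate $B$ and each complete pair in $S$ lose their reference totals. The new votes give $S$ at least as much as $k$ copies of $u$ do. So $S$ ends with a positive total, a contradiction.
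\end{proof}

\section{Bribery}\label{s:bribery}

Coins make bribery harder than CCDV. Several tokens may have to meet at one candidate to match a single coin, and this ties their votes together.

\subsection{Bribery fixed-parameter cases}

\begin{theorem}\label{t:bfpt}
If $f$ is narrow and on the bribery list, then $f$-bribery is FPT.
\end{theorem}

These generators use finitely many values. By Lemma~\ref{l:alg}, it suffices to find a tame solution whenever the instance is positive.

\begin{proof}[Proof for (B1)--(B3)]
The rule $(\zs,-b,-a)$ is covered by Theorem~\ref{t:hs}. For the others, take irreducible groups and use Lemma~\ref{l:irr}. For $(a,c^r,\zs)$, a token $c$ lies in no link, so we call the token $a$ special. For (B2), call the displayed token $\pm1$ special. The other tokens have one sign and sizes divisible by $c$, and their opposite elements have size $1$ or $c$. So a link has at most one of them.

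For (B3), all coins have size $1$ or $2$. Hence an even token lies in no link, and a link with two odd tokens has no further token. Each vote has two odd coefficients, so the link graph has maximum degree $2$.
\end{proof}

In (B4) and (B5) we have $w\le4$, so only the treewidth needs a bound, and we may assume $k\ge8$. A vote \emph{vetoes} the candidates at its negative positions.

\begin{proof}[Proof for (B4)]
For $(\zs,-2,-3,-3)$ we first bound the number of removed votes that do not veto $p$, as~\cite{HS} does for two negative positions. Call these votes \emph{plain}. If at most $k$ votes veto $p$, we accept. Otherwise take a solution with the fewest plain votes, and let $R\ne\emptyset$ be the unremoved votes that veto $p$.

Suppose that there are three plain votes. If a vote in $R$ ranks $p$ last, removing it instead of a plain vote keeps $p$ a winner. Otherwise each vote in $R$ gives $-2$ to $p$ and $-3$ to a pair of candidates. Some nonempty set $R'$ of at most three of these pairs has the same intersection as all of them. Remove $R'$ instead of $|R'|$ plain votes. Then $p$ gains $2|R'|$, and a candidate outside the intersection gains at most $3(|R'|-1)\le2|R'|$. A candidate in the intersection ends with at most $-3|R\setminus R'|$, and $p$ ends with $-2|R\setminus R'|$. So $p$ still wins, a contradiction. Hence there are at most two plain votes.

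Now consider any of the four families. Coins have size $2$ or $c$, where $c\in\{3,5\}$, and tokens have size $2$ or a multiple of $c$. We claim that an irreducible link consists of
\begin{itemize}
\item[(I)] $d$ tokens of size $2$ and $y$ coins of size $c$, where $(d,y)=(c,2)$, or $y=1$ and $d\le(c+1)/2$; or
\item[(II)] two odd tokens and coins of size $2$, with balance $0$.
\end{itemize}
Suppose that it has a token of size $2$. By Lemma~\ref{l:irr} it has no coin of size $2$, hence no token of another size, and $y=1$ implies $d\le(c+1)/2$. If $y\ge2$ and $d\ge c$, it contains the subset $(c,2)$ of balance $0$. If $y\ge2$ and $d<c$, it splits into two parts that each have a coin and at most $(c-1)/2$ tokens. This gives (I).

Suppose instead that all token sizes are multiples of $c$. Let one token have size $A$, and assume that $A$ is even or that there is a coin of size $c$. Give this token as many coins of size $c$ as fit, subject to their number having the parity of $A$. Then give it as many coins of size $2$ as fit. Either it is matched exactly, or the only coin that can remain is one of size $c$, which fits into another token. Both cases give a split. So all tokens are odd and all coins have size $2$. By Lemma~\ref{l:irr} there are exactly two tokens. If the balance is nonzero, rounding both token sizes down, or both up, to even numbers gives a split. This gives (II).

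Fix the removed votes, and choose the distribution of coins and the grouping with the most groups. All groups are irreducible. If there is no link of type (II), call the tokens of size $2$ special, and we are done.

Otherwise call a candidate \emph{full} if it holds more than $k-3$ coins. There are at most $3k$ coins, so at most four candidates are full. Consider a link of type (I) at a candidate that is not full. Suppose that $2d\ge cy$ for the nonnegative rules, or $2d=cy$ for the last rule. A link of type (II) has at least $c\ge d$ coins, so we can trade $d$ of them for the $y$ coins. Both balances are nonnegative afterwards, and the limit of $k$ coins is kept because $0<d-y\le3$. The first link now splits into $d$ groups, a contradiction.

So, away from full candidates, links of type (I) do not occur in the first two families and have two tokens in the last two. Unite the groups of each full candidate. Deleting these at most four nodes, and the plain votes for the last rule, leaves maximum degree $2$. The treewidth is at most $8$.
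\end{proof}

\begin{proof}[Proof for (B5)]
By Lemma~\ref{l:irr}, an irreducible link either has exactly one negative token, or consists of two tokens $-1$ and a coin $-2$. Call the latter a \emph{junction}.

We use one operation on coins. If $y$ holds a coin $-2$ and $z\ne y$, we can lower the score of $z$ by at least $1$ while raising that of $y$ by at most $2$. If $z$ has fewer than $k$ coins, move the coin to $z$. Otherwise $z$ has a coin $-1$, and we exchange the two.

Take a successful bribery that maximizes the final score of $p$. The algorithm tries the selection instances of all three cases below.

\emph{Case 1: some unremoved vote ends in $z>p$.} Each removed vote ranks $p$ last, or ranks $z$ first and $p$ next to last. Otherwise, exchanging it for the unremoved vote would raise $p$, and would raise nobody by more. Take irreducible groups and unite those of $z$. After deleting that node, the votes of the second kind have degree at most $1$. Deleting them too leaves maximum degree $2$. So a standard instance has a tame solution.

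\emph{Case 2: all votes ranking $p$ last are removed, and some unremoved vote ends in $p>z$.} Here the algorithm removes the votes ranking $p$ last in advance, adjusts the thresholds, and selects the others with all coins available. Take irreducible groups. Let a selected vote have a token in a junction at $y$. It does not veto $p$. Suppose that it does not rank $z$ first, and exchange it for the unremoved vote. Then $p$ gains at least $1$, its first candidate gains $1$, $y$ loses $1$, and $z$ gains $2$. If $y\ne z$, apply the operation to $y$ and $z$. Now $p$ wins with a higher score, a contradiction.

So all such votes rank $z$ first. Unite the groups of $z$ and delete that node. Call the token $-1$ special in votes ranking $z$ first, and the token $1$ special in the others. Lemma~\ref{l:irr} shows that the solution is tame.

\emph{Case 3: all $j$ votes that veto $p$ are removed.} The algorithm removes these in advance and lets $T$ be the remaining score of $p$ plus $k$. It selects \emph{at most} $k-j$ further votes, all giving $p$ zero points, with the coins of all $k$ new votes available. In this case one of these instances has a solution.

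Conversely, each such solution gives a successful bribery. While fewer than $k$ votes are removed, let $S$ be the candidates other than $p$ whose score in the unremoved votes is positive. If $S$ is empty, $p$ already wins. Otherwise some unremoved vote gives $S$ a positive total, so it ranks a member of $S$ first and vetoes none. Remove it. The scores that rise end at most $2\le T$, so \eqref{e:win} is kept.

Take a solution with the fewest selected votes, and irreducible groups. Call the components of the link graph without its junctions \emph{clusters}. Direct the edges as in Lemma~\ref{l:irr}, with the tokens $1$ special. Each cluster has at most one cycle and at most one sink. In particular, it gives at most one positive token to needy candidates.

Suppose that $n\ge1$ junctions form a cycle on $n$ clusters. Drop all votes of these clusters. This keeps \eqref{e:safe}, even without the $n$ coins of these junctions. The needy candidates lose at most $n$ tokens $1$, and $n$ applications of the operation repair this. That contradicts minimality. So the junctions join the clusters in a forest, and the treewidth is at most $2$.
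\end{proof}

\subsection{Bribery hardness approach}

We separate the combinatorial core of a reduction from its setup votes. Fix finitely many nonzero positions $J$ of a narrow generator, called \emph{active}. A \emph{game} consists of candidates $X$ with thresholds, partial votes that fill $J$ from $X$, a budget $k$, and a multiset $\Gamma$ of coins with at most $k$ of each value. Its numbers are written in unary. A \emph{play} removes exactly $k$ votes and distributes $\Gamma$ over $X$ so that \eqref{e:win} holds. \emph{Padding} adds \emph{isolated} votes, which consist of new candidates of threshold $0$.

\begin{lemma}\label{l:game}
Assume one of the following. In (a) and (b), $f$ uses finitely many values, scaled to coprime integers, and thresholds are integers.
\begin{itemize}
\item[(a)] No coefficient is negative, except possibly a single, active $-1$. An inactive position $j_0\ge2$ has a value $c\ge2$ that divides $k$, and all coins of $\Gamma$ equal $c$.
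\item[(b)] No coefficient is positive, except possibly a single, active $1$. At least two positions are negative, and one of them, $j_0$, is inactive.
\item[(c)] We have $w\ge3$, positions $1$ and $m$ are inactive, and $\Gamma$ consists of copies of one coefficient from a position other than these two. There are at least $2k$ votes, each threshold is an integer multiple of an active coefficient, and $\sum_X\theta+\sum\Gamma=k\sum_J\alpha_j$.
\end{itemize}
Then one can compute in polynomial time a bribery instance with budget $k$ that has two properties. It is positive if the game has a play with at most $k$ coins per candidate. If it is positive, then some padding of the game has a play.
\end{lemma}

The proof, in Appendix~\ref{a:aux}, disposes of unwanted coins as follows. A \emph{bin} for a coin $a$ is a candidate with threshold $-a$ and no tokens. If we ignore the limit of $k$ coins, we may assume that each bin holds exactly one coin, of its own value, provided that there are enough such coins. Indeed, the contents of a bin sum to at most $a$, so they can be exchanged for a coin $a$ that is not yet placed in this way.

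\subsection{Bribery hardness: narrow generators}

\begin{lemma}\label{l:one}
Let $f$ be narrow. Let $c\ne0$ be the value of a position other than the first, and let $J$ be further positions of the same sign such that the denominators $q_j$ of $\alpha_j/c$ form a branching tuple. Then $f$-bribery is \W-hard if $f$ uses finitely many values and satisfies (C1), and also if none of these positions is first or last.
\end{lemma}

\begin{proof}
Take $H$ and $K$ from Lemma~\ref{l:mod}, and put $K'=K\sum_J\alpha_j/c$ and $k=K+K'$. The votes of the game are the edges of $H$, at least $2k$ after adding useless ones, and $K'$ copies of an \emph{idle} vote on candidates $I_j$. Vertices have threshold $0$, and $\theta(I_j)=K'\alpha_j$. Let $\Gamma$ be $K'$ coins $c$.

Any $K$ edges with degrees $0$ or $q_j$ give a play. Conversely, a play uses at least $K$ edges. It uses exactly $K$: for $c>0$ the $I_j$ need all idle votes, and for $c<0$ the coins cannot cover more edges. The total room of the vertices is then $\sum\Gamma$, so each room is a multiple of $c$. Hence all degrees are divisible by the $q_j$. Isolated votes are useless edges, and Lemma~\ref{l:game} applies.
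\end{proof}

\begin{lemma}\label{l:mixed}
Let $f$ be narrow and use finitely many values, all integers. Then $f$-bribery is \W-hard if
\begin{enumerate}
\item $f=(a_1,\dots,a_s,\zs,-1)$ with $s\ge2$ and $a_2\nmid a_j$ for some $j$, or
\item $f=(1,\zs,-b_1,\dots,-b_t)$ with $b_1<b_t$ and $f\ne(1,\zs,-1,-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $c=a_2$ and $\mu=a_1\ge2$. Let $q_1\ge2$ be the denominator of $a_j/c$, and let $q_2=\mu^2$. The active positions are $1,j,m$, and $j_0=2$. There are four kinds of votes.
\begin{itemize}
\item Kind 0, for each edge $uv$ of $H$: $u$ at $j$ and $v$ at $m$.
\item Kind 1, $\mu$ copies for each right vertex $v$: $v$ at $1$ and $v'$ at $m$.
\item Kind 2, one copy for each $v$: $v'$ at $1$ and a fixed $z$ at $m$.
\item $K'=Ka_j/c$ idle votes.
\end{itemize}
The intended numbers of removed votes are $K,K/\mu,K/\mu^2,K'$, and $k$ is their sum. In each kind, fill each remaining active position with its own fixed candidate. Give these candidates and $z$ thresholds that make their rooms $0$ for the intended numbers. All other thresholds are $0$, and $\Gamma$ is $K'$ coins $c$.

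Any $K$ edges with degrees $0$ or $q_j$ give a play. In any play all rooms are nonnegative, so no isolated vote is removed. The numbers $n_i$ of removed votes of kind $i$ satisfy $n_2\le K/\mu^2$, $n_1\le\mu n_2$, and $n_0\le\mu n_1$. As $k$ votes are removed, equality holds throughout. So every $v$ and $v'$ has room $0$, and $\mu^2$ divides the right degrees. The left vertices have total room $\sum\Gamma$, and nobody else has positive room. So $q_1$ divides the left degrees. Apply Lemma~\ref{l:game}(a).

(2) Put $b=b_1$ and $c=b_t$. First suppose that $t\ge3$ or $b\ge2$. If $t\ge3$, put $\mu=c$ and make position $1$ and the first and last negative positions active. Otherwise put $\mu=b$ and make only position $1$ and the first negative position active. Let $q_1\ge2$ be the denominator of $b/c$, and let $q_2=\mu^2$.

Use three kinds of votes, with multiplicities as before. They put $(v,u)$ at the values $(1,-b)$, and $(v',v)$ and $(z,v')$ at the values $(1,-\mu)$. Any remaining active position holds a candidate of threshold $-kc$, and all other thresholds are $0$. Let $k=K(1+1/\mu+1/\mu^2)$, and let $\Gamma$ be $Kb/c$ coins $-c$. Again, $K$ edges with degrees $0$ or $q_j$ give a play.

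For the converse put $\rho=Kb/k<b$. We add up the inequalities \eqref{e:win} with multipliers. Each $v'$ has multiplier $\rho/\mu$, and each $v$ has $\rho/\mu+\rho/\mu^2$. The latter equals $b(\mu+1)/(\mu^2+\mu+1)$, which is below $1$ since $b\le\mu$. Left vertices, and the candidates at the position of $u$ in isolated votes, have multiplier $1$. All others have $0$.

The tokens of a vote then total $-\rho$, or $-b$ if the vote is isolated. The coins total at least $-Kb=-k\rho$. So no isolated vote is removed, all coins are on left vertices, and each inequality with a positive multiplier is tight. This gives $K$ edges with degrees divisible by $q_1$ and $q_2$. Apply Lemma~\ref{l:game}(b).

There remains $f=(1,\zs,-1,-c)$ with $c\ge3$. Take $H$ for the tuple $(c,c)$ and use Lemma~\ref{l:trap} with $k=2K$. Vertices have threshold $0$. There are $K$ sources $s_i$ and $2k-2K/c$ further candidates, all of threshold $1$. Each edge $e=uv$ has a candidate $z_e$ of threshold $1-c$, the $K$ votes $s_i>\dots>u>z_e$, and one vote $z_e>\dots>v>*$. Given $K$ edges with degrees $0$ or $c$, match them to the sources and bribe two votes for each.

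Conversely, the further candidates leave at most $2K/c$ coins. Each helps one candidate by at most $c$, directly or through a setup vote. Let $n_e$ and $\delta_e\in\{0,1\}$ count the removed votes of the two forms for $e$, and put $n=\sum_en_e$. The sources need at least $(K-n)^+$ coins. Each $z_e$ needs at least $(n_e-\delta_e)^+$, and the vertices need at least $\sum_e(n_e+\delta_e)/c$. The total is at least $(K-n)^++2n/c\ge2K/c$. As $c\ge3$, equality forces $n_e=\delta_e$ for all $e$, $n=K$, and all degrees divisible by $c$.
\end{proof}

\begin{lemma}\label{l:two}
Bribery is \W-hard for the following rules.
\begin{enumerate}
\item $(\zs,-2,-c,-c)$ with $c\ge5$ odd.
\item $(a_1,\dots,a_s,\zs)$ with fixed positive integers, where $a_2,\dots,a_s$ take exactly two coprime values $\gamma,\gamma'\ge2$, provided that the following tuple is branching. For one position $i$ of value $\gamma$, let $q_i$ be the least $\xi\ge1$ with $\gamma'\mid\xi\gamma+1$. For $j\ne i$, let $q_j$ be the denominator of $a_j/\gamma$.
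\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\xi=(c+1)/2\ge3$ and take $H$ for $(\xi,2)$. An edge gives a vote with its left end at $-2$ and its right end at $-c$. Left vertices have threshold $-1$, and right vertices have threshold $0$. Add $K'=Kc/2$ idle votes as in Lemma~\ref{l:one}, and put $k=K+K'$. Let $\Gamma$ be $K/\xi$ coins $-c$ and $K'$ coins $-2$. Any $K$ edges with degrees $0$ or $q_j$ give a play.

Conversely, a play removes at least $K$ edges. Their tokens have total size at least $K(c+2)$, which exceeds that of $\Gamma$ by $K/\xi$. The tokens of a vertex can exceed its coins in size only by $1$, and only at a left vertex. By parity such a vertex holds a coin $-c$, so it has degree at least $\xi$. Hence there are exactly $K$ edges and exactly $K/\xi$ such vertices, all of degree $\xi$. The right vertices are covered exactly by coins $-2$, so their degrees are even. Apply Lemma~\ref{l:game}(b).

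(2) Put $M=\sum_ja_j$, $\eta=(\xi\gamma+1)/\gamma'$, $K'=KM$, and $k=K+K'$. Take the edges of $H$ and $K'$ idle votes on candidates $I_j$ with $\theta(I_j)=K'a_j$. Vertices of part $i$ have threshold $-1$, and the other vertices have threshold $0$. Set aside $K\eta/\xi$ coins $\gamma'$ and $K(M-\gamma)/\gamma$ coins $\gamma$, and add a bin for every other coin.

Add useless edges, with new vertices outside part $i$, until all vertices of part $i$ have the same degree $D$. Here $D$ is a multiple of $M$ that is large compared with $k$ and the original size of $H$. Put $T=\gamma D+1$, so that part $i$ has the required scores. Add more than $8ks$ spare candidates of threshold $0$. Lemma~\ref{l:int} gives setup votes that bring $p$ to $T-ka_1$ and every other $x$ outside part $i$ to $T+\theta(x)$, while part $i$ gets only zeros. Its divisibility condition can be met by adding spare candidates, since $T\equiv1\pmod M$.

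Any $K$ edges with degrees $0$ or $q_j$, together with the idle votes, give a successful bribery. Conversely, some spare candidate has no token or coin, so $p$ must reach $T$. Hence $k$ votes are removed, and they all give $p$ zero points. The total room minus the sum of all coins is then the size of part $i$ minus $K/\xi$. So at least $K/\xi$ vertices of part $i$ have their room filled exactly.

If such a vertex has degree $d$ and $y$ coins $\gamma$, then $\gamma'\mid(d-y)\gamma+1$, so $d-y\ge\xi$. Thus at least $K$ removed votes are edges. The $I_j$ do not occur in edges and need $K'M$ points. So there are exactly $K$ edges, and all other tokens go to the $I_j$.

In particular the bins have no tokens, so we may assume that each holds its own coin, and repeat the count. Exactly $K/\xi$ vertices of part $i$ have degree $\xi$, and they hold all remaining coins $\gamma'$. The vertices of the other parts are filled exactly by coins $\gamma$. So all degrees are divisible by the $q_j$.
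\end{proof}

\section{Open Questions}\label{s:open}

We have not located the hard cases within the W-hierarchy. CCDV for Borda is W[2]-hard~\cite{ZWG}, and it would be good to know which rules give \W-complete problems. For the tractable cases, we made no attempt to optimize the dependence on $k$, and we do not know which of them have polynomial kernels.

\appendix

\section{Proof of the Parameterized Dichotomy}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The algorithms are Theorems~\ref{t:cfpt} and~\ref{t:bfpt}. If a growth function is $\Omega(\log m)$, Theorem~\ref{t:wide} gives \W-hardness: choose $m$ polynomial in the size of the graph, add isolated vertices, and solve small instances directly. Theorem~\ref{t:chard} completes part 1.

For part 2, let $f$ be narrow. We show that $f$ is on the bribery list or that $f$-bribery is \W-hard.

Suppose that $f$ uses infinitely many values. Take six distinct values of one sign, and discard the largest and the smallest. Among the other four, let $c$ have the largest size and let the remaining three form $J$. Lemma~\ref{l:one} applies.

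So let $f$ use finitely many values. By purity, each distinction below has the same outcome for all large $m$. By Theorem~\ref{t:chard}, we may assume that $f$ is on the control list. In case (C2), either Lemma~\ref{l:mixed} applies or $f$ is in (B2) or (B5). In case (C1), Lemma~\ref{l:one} lets us assume the following for every coin size $c$:
\begin{quote}
$(*)$ At most one position has a size that is not a multiple of $c$, or exactly two do and both sizes are odd multiples of $c/2$.
\end{quote}

\emph{Nonpositive coefficients.} The trivial rule is in (B1). Otherwise let $c$ be the largest size. If there is no smaller nonzero size, or just one and it divides $c$, we are in (B2). If two positions have smaller nonzero sizes, we are in (B3). Otherwise $f=(\zs,-e,(-c)^r)$ with coprime $c>e\ge2$. By $(*)$ for $e$, either $r=1$, which is (B1), or $r=2$ and $e=2$. Then $c=3$ is in (B4), and $c\ge5$ is hard by Lemma~\ref{l:two}(1).

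\emph{Nonnegative coefficients.} If $f$ is not in (B1), some positive coefficient is below $c=\alpha_2$. If two positions are not multiples of $c$, we are in (B3). Otherwise $f=(jc,c^r,e,\zs)$ with $r\ge1$ and coprime $c>e$. The case $e=1$ is in (B2). For $e\ge2$, condition $(*)$ for $e$ leaves the following cases, to which we apply Lemma~\ref{l:two}(2).
\begin{itemize}
\item $e\ge3$, $r=1$, and $e\mid j$. If $c\ne e+1$, take $\gamma=e$. The tuple is $(1,e,\xi)$ with $\xi\ge2$. If $c=e+1$, take $\gamma=c$. The tuple is $(1,e-1,c)$. Both are branching.
\item $e=2$, $r=1$, and $j$ is even. With $\gamma=2$ the tuple is $(1,2,(c-1)/2)$. It is branching for $c\ge7$, and $c=3,5$ are in (B4).
\item $e=2$, and either $r=1$ and $j$ is odd, or $r=2$ and $j$ is even. With $\gamma=2$ the tuple contains $2,2,(c-1)/2$. It is branching for $c\ge5$, and $c=3$ is in (B4).
\end{itemize}

For part 3, an FPT algorithm for a \W-hard problem contradicts (H). The remaining cases are CCDV for generators that are not thin, and bribery for generators that are not narrow. In these cases Theorem~\ref{t:wide} applies for fixed $h$ and $\varepsilon$ and infinitely many $m$, so an FPT algorithm again contradicts (H).
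\end{proof}

The following example, in the spirit of Ladner's theorem~\cite{Ladner}, explains the form of part 3.

\begin{proposition}\label{p:inter}
Under (H), there is a generator for which CCDV and bribery are neither FPT nor \W-hard.
\end{proposition}

\begin{proof}
Put $m_1=4$ and $m_{j+1}=2^{2^{m_j}}$. Let $t(m)$ be the maximum of $1$ and all numbers $\min\{\log m_j,m-m_j\}$. Then $t(m)$-approval is pure and not narrow, so neither problem is FPT.

Apply a supposed FPT reduction to graphs with $n=2^{m_j}$ vertices. If it outputs more than $2^n$ candidates, its running time already allows solving \textsc{Clique} by brute force. Otherwise the width is at most $\log\log n$. All solutions are tame, as in (C1) and (B1), so Lemma~\ref{l:alg} solves the output in time $g(\omega)n^{O(1)}$. This contradicts (H).
\end{proof}

\section{Auxiliary Results}\label{a:aux}

\subsection{Degrees with prescribed divisors}

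\begin{proof}[Proof of Lemma~\ref{l:mod}]
Assume $q_1\ge2$. A \emph{block} has $N$ edges, of which $E$ are \emph{loose}: their vertex in part $1$ is not yet specified. Each of its vertices in part $j$ has degree exactly $q_j$, and its incidence graph is connected.

Blocks exist when $q_1\mid E$ and $N$ is a large common multiple of the $q_j$. To see this, start from any structure with these degrees. In its incidence graph, the number of incidences minus the number of nodes is
\[
 N\Bigl(\sum_j(1-1/q_j)-1\Bigr)-E(1-1/q_1)\ge0.
\]
So there is a cycle, and it uses an incidence in some part $j\ne1$. If there is another component, switch this incidence with an incidence of part $j$ in that component. This joins the two components and keeps all degrees. Repeat until the structure is connected.

For all distinct $i,j\in[\omega]$ and each vertex $z$ of the graph, create $q_1$ \emph{ports} named $(i,z,j)$ in part $1$. For each $i$ and $z$, take a block of type $i$ with $q_1-1$ loose edges at each port $(i,z,j)$. For each $i<j$ and each ordered pair $(z,z')$ of adjacent vertices, take a block of type $\{i,j\}$ with one loose edge at each port $(i,z,j)$ and $(j,z',i)$.

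Number the types $1,\dots,t$. Give blocks of type $\tau$ exactly $N_\tau=N_0(W+(t+1)^\tau)$ edges, where $W>t(t+1)^t$ and $N_0$ is a large multiple of the $q_j$ and of the given constant. Put $K=\sum_\tau N_\tau$.

A clique gives $K$ edges with degrees $0$ or $q_j$. Conversely, a set of edges with degrees divisible by the $q_j$ is a union of blocks, by connectivity. If it has $K$ edges, the choice of $W$ forces $t$ blocks. Uniqueness of base-$(t+1)$ expansions then forces one block of each type. Divisibility at the ports says that these blocks describe a clique.
\end{proof}

\subsection{Constructing setup votes}

\begin{proof}[Proof of Lemma~\ref{l:trap}]
Fill each unspecified nonzero position of each vote with a new dummy. A dummy has score at most $\alpha_1$ after any removals, so in bribery it can take a positive coin. Since $f$ is narrow, a polynomial choice of $m$ provides enough dummies.

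Add one vote with $p$ first. For each $x\in X$, add $T/\alpha_1$ votes with $x$ first. Then adjust its score to $T+\theta(x)$ by votes that place it at values from $A$. This is possible because $A$ contains both signs, so its nonnegative integer combinations form a group.

Each setup vote that has $x$ at a positive position also gets a new \emph{trap} candidate at a negative value from $A$. Bring each trap to score $T$ in the same way. This takes $O(k)$ votes, which get traps of their own, down to traps of depth $k$. The size grows by a factor $k^{O(k)}$.

If the vote that introduced a trap is removed, the trap needs a negative coin, or one of its own votes with a positive token must be removed. The second alternative cannot occur $k$ times in a row. So each removed setup vote that helps $X$ forces a negative coin in its own tree of traps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:setup}]
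Add a large constant to all entries of $\Delta$. We first pair the positions of $B$ with those of $p$. Pair the excess upper positions of $p$ with lower positions of $B$. Within each half, the remaining multisets have equal sizes and are nearly uniform on at least three positions. By Hall's theorem they can be paired so that paired positions differ. Complete the pairs to votes arbitrarily.

The remaining error matrix has zero row and column sums and vanishes in rows $B$ and $p$. So it is a sum of polynomially many switches, each exchanging two other candidates $x,x'$ between two positions $j,j'$. We realize each switch, up to a constant matrix, as follows.

Fix a permutation $\pi$ of the positions that preserves both halves and has no fixed point. For each $i$, take $m-2$ votes with $B$ at $i$ and $p$ at $\pi(i)$, in which the other candidates rotate through the other positions. The position matrix of all these votes is constant. As $m\ge6$, some pair $\{i,\pi(i)\}$ avoids $j$ and $j'$. Start its rotation with $x$ at $j$ and $x'$ at $j'$, and exchange them in that one vote.
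\end{proof}

\begin{lemma}\label{l:int}
Let $f$ be narrow and use finitely many values, scaled to coprime integers. Let $m$ be large, and let $M\ne0$ be the sum of $f(m)$. For a constant $C$ depending on $f$, the following holds. Suppose that at least $8w$ candidates have integer targets $t_x$ of the sign of $M$, with $U/2\le|t_x|\le2U$, $U\ge Cw^2$, and $M\mid\sum_xt_x$. In time polynomial in $m$ and $U$, one can construct votes that give these candidates their targets and place all others only at zero positions.
\end{lemma}

\begin{proof}
Index vectors by the nonzero positions. Fix an integer vector $\rho$ with bounded entries and $\sum_j\rho_j\alpha_j=1$. Put
\[
 R(S)=\lfloor S/M\rfloor\,\mathbf 1+(S-M\lfloor S/M\rfloor)\,\rho .
\]
Let $S_i$ be the partial sums of the targets, and give candidate $i$ the position counts $R(S_i)-R(S_{i-1})$. They yield the score $t_i$. Each count is $t_i/M\pm O(w)$, so for large $C$ it lies between $0$ and $2t_i/M$. Each position is used $n=\sum_it_i/M$ times, and each candidate at most $4wU/|M|\le n$ times. K\H{o}nig's theorem gives $n$ votes.
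\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:game}]
We extend the partial votes to \emph{real} votes.
\begin{itemize}
\item In case (a), put a new candidate $B$ at $j_0$. Its threshold is $kc$, or $k(c+1)$ if there is a coefficient $-1$. Reserve the coins $-1$ for $B$.
\item In case (b), put $p$ at $j_0$.
\item In case (c), put $B$ first and $p$ last, with $\theta(B)=k(\alpha_1-\alpha_m)$. Reserve the coins of position $m$ for $B$.
\end{itemize}
Each other inactive nonzero position $j$ holds a fixed candidate $F_j$ of threshold $k\alpha_j$. Add a bin for each coin that is neither reserved nor in $\Gamma$. All further candidates have threshold $0$, except for a few in (a) and (b) that occur in no real vote and have threshold $-1$.

We now realize these thresholds. In each case, bribing $k$ real votes will bring $p$ to $T$, so a play with at most $k$ coins per candidate gives a successful bribery. We also show that a successful bribery removes $k$ real votes and gives $B$ its reserved coins.

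\emph{Cases (a) and (b).} Let $S$ be a sufficiently large bound on the size of the game, and put $m=S^3$. Add isolated votes until there are $E=S^2$ real votes. These have $B$ or $p$ at $j_0$, like the others, and new candidates at all other nonzero positions.

In (a), put $T=cE-\theta(B)$. Bring $p$ to $T-k\alpha_1$, a multiple of $c$, by setup votes with $p$ at $j_0$ and new candidates at the other nonzero positions. In (b), put $T=\alpha_{j_0}E+k(\alpha_1-\alpha_{j_0})$. Each candidate other than $B$ and $p$ still lacks $T\pm O(S)$ points, and $T$ has the sign of $M$. Lemma~\ref{l:int} supplies these points. To meet its divisibility condition, we give fewer than $|M|$ unused candidates the threshold $-1$.

More than $2kw$ candidates have score $T$, so $p$ must reach $T$. In (b), this requires $k$ real votes. In (a), it requires $k$ votes that give $p$ zero points. Then $B$, who gets points only in real votes, forces them all to be real and needs all coins $-1$.

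\emph{Case (c).} Choose $m$ polynomial and large enough to leave one candidate unused, and let $o$ be a zero position. Let $\Delta$ have the rows $k(e_1-e_m)$ for $B$ and $k(e_m-e_1)$ for $p$. Any other candidate, of threshold $\lambda\alpha_j$, has the row $\lambda(e_j-e_o)$. By the equation in (c), the sum of all rows is worth zero points. Subtract this sum from the row of the unused candidate. Apply Lemma~\ref{l:setup} to $\Delta$ minus the position matrix of the real votes. Now $B$ leads $p$ by $2k(\alpha_1-\alpha_m)$, which forces $k$ real votes and the reserved coins.

\emph{Recovering a play.} Given a successful bribery, set the reserved coins aside and let each bin hold its own coin. The remaining coins are $\Gamma$. If they are negative, move those outside the padded game to any of its candidates. Suppose that they are positive. If there is an $F_j$ in case (a), it prevents the removal of isolated votes. So in all cases no candidate outside the padded game has enough room left for a coin of $\Gamma$. Either way we obtain a play.
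\end{proof}

\end{document}
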